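\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}

\begin{document}
\title{On the failure of criticality in the stationary $2D$ forest-fire model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Drossel--Schwabl forest-fire model on the square lattice. Whether its stationary state becomes critical as the lightning rate tends to $0$ has been debated since 1992. We show that it does not, in the following sense: apart from the fully occupied state, no limit of stationary measures has both a box-crossing lower bound and power-law decay of correlations. We also show that fires which branch in a box of side $n$ occur at rate at most $n^{o(1)}$, uniformly in the lightning rate. Hence branched fires of fractal dimension less than $2$ burn only a vanishing density of trees per unit time. The main step is to prove that the scar of a fire remains a barrier during a time $n^{-o(1)}$, however long the process has been running. The proof uses neither RSW estimates nor arm exponents, which are not available in this setting.
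\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Consider the following process on the torus $(\Z/N\Z)^2$. Each site is vacant or occupied by a tree. At each site, independently, \emph{births} occur at rate $1$ and lightning \emph{strikes} at rate $\zeta>0$. A birth makes the site occupied, and has no effect if it is occupied already. A strike at an occupied site makes its entire occupied connected component vacant. This component is called a \emph{fire}. We write $\om_t$ for the set of occupied sites at time $t$. This is the continuous-time version of the model of Drossel and Schwabl \cite{DS92}. It is an irreducible Markov chain, and its stationary distribution $\mu_{\zeta,N}$ is translation invariant. Let $\La_n=[-n,n]^2\cap\Z^2$ and $\partial\La_n=\La_n\setminus\La_{n-1}$. We always take $N\ge 10n$, and regard $\La_{3n}$ as part of the torus.

In critical Bernoulli percolation, the large clusters in $\La_n$ have size of order $n^2\pi(n)$, where the one-arm probability $\pi(n)$ is bounded by a negative power of $n$ (see \cite{BCKS01}). Van den Berg and Conijn \cite{BC12} proved that the largest cluster size falls in any given interval on this scale with probability bounded away from $0$. Their motivation came from processes in which clusters are put out of action once they are large. The best known question about such processes is whether they can \emph{maintain} a critical state, so that at all times the clusters that are removed are fractals of this kind. This is called self-organized criticality, and the forest-fire model with $\zeta\to0$ is one of its standard candidates.

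On the complete graph, R\'ath and T\'oth \cite{RT09} proved that a critical state is indeed maintained. In the plane, early simulations \cite{H93,CDS94,HP97} pointed to a critical state as well. They gave fires of fractal dimension about $1.96$, and correlations between occupied sites which decay as a power of the distance, with exponent slightly above $0.1$. Larger simulations \cite{G02,PJ02} cast doubt on this picture. The rigorous work on the planar model as $\zeta\to0$, and on its relatives, starts from the empty configuration and describes the fires near the time at which the forest first percolates, and during a short period afterwards \cite{BB06,KMS15,BN21,BN22}. In that period the process can still be compared with Bernoulli percolation. We know of no earlier theorem on the large-scale structure of the planar stationary state for small $\zeta$. (For dimension one see \cite{BJ05}.)

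To state our results we need a few definitions. For a translation-invariant distribution of the configuration, let
\begin{itemize}
\item $v$ be the probability that the origin $O$ is vacant;
\item $h_n$ be the probability that $\La_{2n}\setminus\La_n$ contains an occupied circuit around $\La_n$;
\item $s_n$ be the standard deviation of the fraction of vacant sites in $\La_n$.
\end{itemize}
In the familiar critical planar models, such as Bernoulli percolation and the random-cluster model with $1\le q\le4$, the numbers $h_n$ are bounded away from $0$ and the covariances are bounded by a negative power of the distance. The forest cannot have both properties.

\begin{theorem}\label{thm:main}
Let $\mu$ be a local weak limit of $\mu_{\zeta,N}$ along a sequence with $\zeta\to0$ and $N\to\infty$. Assume that $\mu$ is not the fully occupied state, and that $h_n\ge n^{-o(1)}$ under $\mu$, along some sequence $n\to\infty$. Then $s_n\ge n^{-o(1)}$ along that sequence. In particular, there are no $a,C>0$ such that
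\[
\mathrm{Cov}_\mu\big(\mathbf 1_{\{O\in\om\}},\mathbf 1_{\{x\in\om\}}\big)\le C|x|^{-a}\qquad\text{for all }x\ne O .
\]
\end{theorem}

Fires may occur at atypical moments, so we also want a statement about the fires themselves. Fix $\delta\in(0,1)$. We say that a fire is \emph{branched in $\La_n$} if some connected component of its intersection with $\La_n$ contains three sites of $\partial\La_n$ at mutual distance at least $\delta n$. In critical Bernoulli percolation, a cluster of this shape is present with probability bounded away from $0$.

\begin{theorem}\label{thm:rate}
For every $\al>0$ there is $C=C(\al,\delta)$ such that the following holds for all $\zeta>0$, $n\geq 1$, $N\ge10n$, all initial configurations and all $t\ge(\log n)^2$. The expected number of fires during $[t,t+1]$ that are branched in $\La_n$ is at most $Cn^{\al}$.
\end{theorem}

In the stationary state each site burns at rate $v$. By Theorem \ref{thm:rate}, the branched fires with at most $n^{2-a}$ sites in $\La_n$ account for at most $Cn^{\al-a}$ of this rate, averaged over $\La_n$. In this sense, branched fires can only balance the growth of the forest if their dimension is $2$.

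Let $\rho_n$ be the stationary rate, per site of $\La_n$, at which trees in $\La_n$ are burnt by fires that are branched in $\La_n$. Theorem \ref{thm:main} follows from the first inequality below. The second shows that the assumption on circuits can be replaced by the assumption that branched fires do a non-negligible part of the burning.

\begin{theorem}\label{thm:var}
For every $\al>0$ there is $C=C(\al,\delta)$ such that, under $\mu_{\zeta,N}$, for all $\zeta>0$, $n\geq1$ and $N\ge10n$,
\begin{align}
v\,h_n&\le Cn^{\al}\big(s_n+n^{-2}\big)+C\zeta n^2, \label{eq:var1}\\
\rho_n&\le Cn^{\al}\big(s_n^{1/2}+n^{-1}\big). \label{eq:var2}
\end{align}
\end{theorem}

Two possibilities are not excluded by these results. We do not prove that $v$ stays away from $0$ as $\zeta\to0$ (simulations give a value near $0.6$). Nor do we rule out a state with power-law correlations in which circuits are polynomially rare and almost all burning is done by unbranched filaments. Neither of these resembles a critical percolation model.

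The closest earlier result is that of Kiss, Manolescu and Sidoravicius \cite[Theorem 4]{KMS15}, which proves a version of a conjecture in \cite{BB06}. It says that a crossing cluster of critical Bernoulli percolation, made vacant together with its outer boundary, remains a barrier for a positive time. Their proof, and its extension in \cite{BN22}, rest on estimates for six-arm events. We take from these papers the idea that scars are lasting barriers, and that the outer boundary is what makes them so. Our version (Proposition \ref{prop:thin} with Lemma \ref{lem:barrier}) gives only the time $n^{-o(1)}$. However, it holds for all clusters, at all times, and needs no information on crossing probabilities.

Section \ref{sec:ingr} collects the ingredients. The theorems are proved in Section \ref{sec:proof}, which begins with an informal summary.

\section{Ingredients for the proofs}\label{sec:ingr}

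Throughout, $U$ denotes either the box $\La_n$ or the annulus $\La_{2n}\setminus\La_n$. A \emph{cluster} of a configuration $\xi$ is a connected component of $\xi\cap U$. Constants $c,C>0$, and the meaning of `$n$ large', may depend on the fixed parameters of the statement at hand. They never depend on $\zeta$, $N$, $t$ or the initial configuration.

For $K\subset U$, let $G(K)$ be the plane graph formed by the lattice edges which have both endpoints in $U$ and at least one endpoint in $K$. Let $\overline K$ be its vertex set. The graphs of distinct clusters have no edge in common. When a cluster $K$ burns, all of $\overline K$ is vacant immediately afterwards.

A \emph{bond} of a connected graph is the set of edges between the two parts (the \emph{sides}) of a partition of the vertices into two nonempty connected sets. The minimal edge sets which separate two given vertices are bonds. In a plane graph, the bonds correspond to the simple cycles of the dual graph.

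\subsection{Removing young trees}

For $x\in\om_t$, let $u_t(x)\in[0,t]$ be the length of the longest time interval ending at $t$ during which $x$ is occupied. For $x\notin\om_t$ put $u_t(x)=0$. Write $u_t(X)=\sum_{x\in X}u_t(x)$.

\begin{lemma}\label{lem:erase}
For every set of sites $X$, every set of configurations $\mathcal A$ and all $0<a<t$,
\[
\prob\big(X\subset\om_t,\ u_t(X)\le a,\ \om_t\setminus X\in\mathcal A\big)\le e^{2a}\,\prob(\om_t\in\mathcal A).
\]
\end{lemma}

\begin{proof}
For $u=(u_x)_{x\in X}$, let $\om^u$ be the process obtained by erasing, for each $x\in X$, all births at $x$ during $[t-u_x,t]$. Suppose that the event on the left occurs, and take $u_x=u_t(x)$. Then there is a birth at $x$ at time $t-u_x$, and no fire during $[t-u_x,t]$ contains $x$. By induction over the births and strikes, $\om^u$ has the same fires as $\om$ up to time $t$, and $\om^u_t=\om_t\setminus X$.

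Now sum over all choices of one birth at each $x\in X$. By the Mecke formula for Poisson processes, the probability on the left is at most
\[
\int \prob(\om^u_t\in\mathcal A)\,du,
\]
where the integral is over $u\ge0$ with $\sum_x u_x\le a$. The process $\om^u$ has the law of $\om$ conditioned on an event of probability $\exp(-\sum_x u_x)$. So the integrand is at most $e^a\,\prob(\om_t\in\mathcal A)$. The domain of integration has volume $a^{|X|}/|X|!\le e^a$.
\end{proof}

Trees can be very old, and then Lemma \ref{lem:erase} is of no use. The next lemma says that a cluster can be cut at young trees wherever it is thin.

\begin{lemma}\label{lem:cheap}
Let $T\geq1$ be an integer and let $\ga,q>0$. There is an integer $k$ such that, with $\ka=(2k+1)^2$, the following holds with probability at least $1-n^{-q}$, for $n$ large and $t\ge(\log n)^2$.

Let $K$ be any cluster of $\om_t$. Let $F$ be any bond of $G(K)$ with at most $T$ edges, both sides of which have more than $\ka$ vertices. Then for each $e\in F$ there are sets $X_e\subset K$ and $D_e\supset X_e$ such that:
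\begin{enumerate}[(i)]
\item $|X_e|\le 8k$ and $u_t(X_e)\le\ga\log n$;
\item $D_e$ is a connected set of at most $\ka$ vertices of $G(K)$, which contains the endpoints of $e$;
\item every component of $K\setminus X_e$ that contains an endpoint of $e$ is contained in $D_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=(\log n)^2$, and let $g(z)$ be the length of the longest subinterval of $[t-L,t]$ without a birth at $z$. If $z$ and $z'$ are neighbours, then
\begin{equation}\label{eq:lip}
u_t(z')\wedge L\le u_t(z)+g(z).
\end{equation}
Indeed, after a birth at $z$ in the interval $(t-u_t(z'),\,t-u_t(z))$, the site $z$ could only burn together with $z'$. It would therefore stay occupied until time $t$, which contradicts the definition of $u_t(z)$.

We have $\prob(g(z)>a)\le(L+1)e^{1-a}$, so $\E[e^{g(z)/2}]\le CL$. Put $Q=2q+6$ and choose $k$ such that
\[
\frac\ga8\sum_{j=T+2}^k\frac1j>Q .
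\]
The variables $g(z)$ are independent. By Markov's inequality and a union bound, with probability at least $1-n^{-q}$,
\begin{equation}\label{eq:gsum}
\sum_{z\in w+\La_k}g(z)\le Q\log n\qquad\text{for all }w\in U .
\end{equation}

Assume \eqref{eq:gsum}, and let $K,F,e$ be as in the statement. Let $w$ be an endpoint of $e$, and consider the rings $R_j=w+\partial\La_j$ for $2\le j\le k$. Each set $R_j\cap U$ is connected, because $U$ is a box or a square annulus and $n$ is large. Each side of $F$ is connected, contains an endpoint of $e$ and does not fit in $w+\La_k$. So both sides meet $R_j\cap U$. If $R_j$ is fully occupied, it follows that $R_j\cap U\subset K$, and that $R_j$ contains an edge of $F$. Hence all but at most $T$ of the rings contain a vacant site.

By \eqref{eq:gsum} and the choice of $k$, some ring $R_j$ with a vacant site satisfies
\[
\sum_{z\in R_j}g(z)\le\frac{\ga\log n}{8j}<L .
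\]
Apply \eqref{eq:lip} around this ring, starting from the vacant site. Since the ring has $8j$ sites, we get $u_t(R_j)\le\ga\log n$. Let $D_e$ be the component containing $e$ of the subgraph of $G(K)$ induced on $w+\La_j$, and let $X_e=D_e\cap K\cap R_j$. Then (i) and (ii) hold. A path in $K\setminus X_e$ which starts at an endpoint of $e$ cannot reach $R_j$, and this gives (iii).
\end{proof}

\subsection{Slicings of plane graphs}

The following notion expresses that a graph is long and thin.

\begin{definition}\label{def:slicing}
Let $G$ be a finite connected graph, and let $T\geq0$ and $b\ge3$ be integers. A \emph{$T$-slicing of $G$ with $b$ slices} is a map $f$ from the vertices of $G$ onto $\Z/b\Z$ with the following properties. Adjacent vertices have equal or consecutive labels. For each $i$, the set of edges between the labels $i$ and $i+1$, called \emph{cut $i$}, has at most $T$ elements.

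The slicing is \emph{linear} if cut $b-1$ is empty. In that case we regard the labels as the integers $0,\dots,b-1$.
\end{definition}

There are no $0$-slicings. The number of slices can be reduced by merging consecutive slices. We will often use the following observations.

\begin{enumerate}
\item[(S1)] A connected subgraph which meets $b'\ge3$ slices inherits a $T$-slicing with $b'$ slices, which is linear if $f$ is. If a connected subgraph has at least one and at most $T'$ edges in each of $b'\ge3$ cuts, then it has a $T'$-slicing with $b'$ slices. (Merge the slices across all other cuts.)

\item[(S2)] Let $f$ be any map from the vertices to $\{0,\dots,b-1\}$, and let $f(x)=0$ and $f(y)=b-1$. For $0\le i\le b-2$, let $B_i$ be the component of $y$ in $\{f>i\}$, and let $A_i$ be the component of $x$ in the complement of $B_i$. The sets $A_i$ increase with $i$, and their complements are connected. So the edge boundary $F_i$ of $A_i$ is a bond. Each of its edges joins $\{f\le i\}$ to $\{f>i\}$. If $f$ is a linear $T$-slicing, then so is $z\mapsto|\{i:z\notin A_i\}|$, and the nonempty cuts of this new slicing are the bonds $F_i$.
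\end{enumerate}

We use the sunflower lemma of Erd\H{o}s and Rado \cite{ER60}: among any $C(s)m^s$ distinct sets with at most $s$ elements each, there are $m$ sets whose pairwise intersections are all equal. This common intersection is called the \emph{core}.

\begin{lemma}\label{lem:sun}
Let $G$ be a finite connected plane graph, and let $T\ge1$ and $m\ge3$ be integers. Let $\mathcal F$ be one of the following families:
\begin{enumerate}[(a)]
\item the bonds with at most $T$ edges that separate two given vertices;
\item the simple dual paths with at most $T$ edges between two given distinct faces.
\end{enumerate}
Let $E$ be a set of at least $C(T)m^{2T}$ edges, each of which belongs to a member of $\mathcal F$. Then $G$ has a $T$-slicing with at least $m$ slices such that all cuts, except at most one, contain an edge of $E$. Moreover, for all faces except at most two, the boundary of the face lies in two consecutive slices.

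In particular, if $G$ has no $T$-slicing with at least $m$ slices, then $|\mathcal F|\le C'(T)m^{2T^2}$.
\end{lemma}

\begin{proof}
We can choose at least $|E|/T$ distinct members of $\mathcal F$ and mark one edge of $E$ in each, in such a way that the marked edges are distinct. Regard each member as the set of its dual vertices and dual edges. Apart from the common endpoints in case (b), this set has at most $2T$ elements. So there is a sunflower with $T^2m+T$ members. Discard the at most $T$ members whose marked edge is in the core.

Suppose first that the core contains at least two dual vertices, as it does in case (b). In each member, take the subpath which contains the marked edge, has its two distinct endpoints in the core, and has no other vertex in the core. The edges of this subpath are not in the core. At least $m$ of these subpaths have the same two endpoints. They are otherwise disjoint, so they divide the sphere into cyclically ordered sectors. The sectors define the required slicing. A face other than the two endpoints is visited by at most one of the subpaths, so it meets at most two sectors, which are consecutive.

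Otherwise we are in case (a), and the members are Jordan curves with at most one point in common. They all separate the same two vertices, so they are nested. The regions between them define a linear slicing. A face which is not in the core is again visited by at most one of the curves.

For the last statement, take for $E$ the set of all edges of members of $\mathcal F$, and note that $|\mathcal F|\le(|E|+1)^T$.
\end{proof}

For distinct clusters $K_1,K_2$ of a configuration, we call the elements of $\overline{K_1}\cap\overline{K_2}$ their \emph{contact sites}. These are the vacant sites of $U$ with a neighbour in each of the two clusters. We say that the clusters \emph{touch} if they have a contact site.

\begin{lemma}\label{lem:touch}
\begin{enumerate}[(i)]
\item Among any $M$ clusters of a configuration, at most $18M$ unordered pairs touch.
\item Each face of $G(K_1\cup K_2)$ has at most two contact sites of $K_1$ and $K_2$ on its boundary.
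\end{enumerate}
\end{lemma}

\begin{proof}
A touching pair is joined by a path of two edges through a vacant site. Classify these paths by the directions of the two edges, seen from the middle site. There are six classes. Paths in the same class have distinct middle sites, so after contracting the clusters they form a planar graph on $M$ vertices. Such a graph has at most $3M$ adjacent pairs. This proves (i).

Suppose that a face has three contact sites on its boundary. Contract $K_1$ and $K_2$, and join a point of the face to the three sites. This gives a plane drawing of $K_{3,3}$, which is impossible.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\subsection{The key proposition, and outline of the proof}

Most of the work goes into showing that the forest contains no long thin clusters.

\begin{proposition}\label{prop:thin}
Let $T\ge0$ be an integer and let $\ga,q>0$. For $n$ large and $t\ge(\log n)^2$,
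\[
\prob\big(\om_t\text{ has a cluster $K$ such that $G(K)$ has a $T$-slicing with at least $n^\ga$ slices}\big)\le n^{-q}.
\]
\end{proposition}

The idea is a double count. A cluster with $4b$ slices can be cut, at small cost and in order $b$ different places, into two touching clusters with at least $b$ slices each. By planarity, the number of touching pairs is at most a constant times the number of clusters. Suppose that the place of the cut can be nearly recovered from the two pieces. Then clusters with $4b$ slices are rarer than clusters with $b$ slices, by a factor of nearly $b$. For $b$ a power of $n$, a bounded number of iterations gives the result. Playing local modifications against a deterministic geometric bound is a familiar device; see \cite{BK89}, and the five-arm estimate in \cite{KSZ98}.

The difficulty is that the two pieces may have many contact sites. In Section \ref{sec:recover} we show that if many of these are possible places for the cut, then the pieces run alongside each other for a long distance, and each of them is strictly thinner there than their union. This is excluded by induction on $T$, which is carried out in Section \ref{sec:induction}.

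In Section \ref{sec:barrier} we deduce that the births during a time $n^{-\al}$ are unlikely to open a passage through a scar. Two fires which branch in the same way have to intersect, so this limits their rate. It also forces the density of trees to fluctuate, as we show in Section \ref{sec:completion}.

\subsection{Recovering a cut from the two pieces}\label{sec:recover}

Fix integers $T,s,\ka\ge1$. Let $K_1,K_2$ be touching clusters of a configuration $\xi$, and let $S$ be the set of their contact sites. For $Y\subset S$, let $K_Y$ be the union of the clusters of $\xi\cup Y$ that meet $K_1\cup K_2$, and put $G_Y=G(K_Y)$. This graph is connected and increases with $Y$. Note that $K_Y$ may be much larger than $K_1\cup K_2\cup Y$, because sites of $Y$ may be adjacent to other clusters.

Let $x\in K_1$ and $y\in K_2$. We call a nonempty set $X\subset S$ \emph{admissible for $(x,y)$} if $|X|\le s$ and $G_X$ has a bond $F$ with the following properties: $F$ has at most $T$ edges, it separates $x$ from $y$, and every site of $X$ is within distance $\ka$ in $G_X$ of an endpoint of an edge of $F$.

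\begin{lemma}\label{lem:recover}
Let $m\ge3$, and suppose that $G(K_1)$ has no $(T-1)$-slicing with at least $m$ slices. Then for each pair $(x,y)$ there are at most $Cm^{2Ts}$ admissible sets, where $C=C(T,s,\ka)$.
\end{lemma}

\begin{proof}
For $Y\subset S$, say that $z\in S$ is \emph{close} to an edge $e$ of $G_Y$ if the boundary of some face of $G_Y$ contains both $z$ and a vertex within distance $\ka$ in $G_Y$ of an endpoint of $e$. Consider the bonds of $G_Y$ with at most $T$ edges that separate $x$ from $y$. Let $Z(Y)$ be the set of $z\in S$ that are close to an edge of such a bond. We will prove:
\begin{gather}
|Z(Y)|\le Cm^{2T}\quad\text{for all }Y\subset S;\label{eq:Zsmall}\\
Z(Y)\cap(X\setminus Y)\ne\emptyset\quad\text{if $X$ is admissible and }Y\subsetneq X.\label{eq:Zhits}
\end{gather}
By \eqref{eq:Zhits}, each admissible set can be listed as $z_1,z_2,\dots$ with $z_{r+1}\in Z(\{z_1,\dots,z_r\})$ for all $r\geq0$. So the lemma follows from these two statements.

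\medskip\noindent
\emph{Proof of \eqref{eq:Zsmall}.} For each $z\in Z(Y)$, choose an edge $e_z$ and a face as in the definition. Every face of $G_Y$ lies in a face of $G(K_1\cup K_2)$. So, by Lemma \ref{lem:touch}\,(ii), it has at most two sites of $S$ on its boundary. It follows that the number of sites close to a given edge is bounded in terms of $\ka$. Hence the set $E=\{e_z:z\in Z(Y)\}$ has at least $c|Z(Y)|$ elements.

Suppose that \eqref{eq:Zsmall} fails for a sufficiently large $C$. Then Lemma \ref{lem:sun} gives a $T$-slicing of $G_Y$ with at least $m+4\ka+22$ slices. The two exceptional faces in that lemma carry at most four sites of $S$. For every other $z\in Z(Y)$, the label of $z$ is within $\ka+2$ of the labels of the endpoints of $e_z$. So, for all cuts except at most five, there is a site of $S$ within $\ka+2$ slices of the cut.

The graph $G(K_1)$ is connected and contains $S$. The cuts in which it has no edge are therefore consecutive, and the slices between them contain no site of $S$. So there are at most $2\ka+11$ such cuts. The same holds for $G(K_2)$. Hence at least $m$ cuts contain an edge of both graphs. These graphs have no common edge, so each of these cuts contains at least one and at most $T-1$ edges of $G(K_1)$. By (S1), this contradicts the assumption of the lemma.

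\medskip\noindent
\emph{Proof of \eqref{eq:Zhits}.} Call an edge \emph{new} if it belongs to $G_X$ but not to $G_Y$. Apart from its endpoints, a new edge lies in a face of $G_Y$. We claim that this face has a site of $X\setminus Y$ on its boundary.

Indeed, the edge has an endpoint in $K_X\setminus K_Y$. Follow a path in $K_X$ from this endpoint to $K_1$, and let $z$ be the first vertex of the path that belongs to $G_Y$. Then $z$ is on the boundary of the face, and $z\in\overline{K_Y}\setminus K_Y$. So $z$ is vacant in $\xi\cup Y$. It is occupied in $\xi\cup X$, and hence $z\in X\setminus Y$.

Now let $F$ be a bond as in the definition of admissibility. The edges of $F$ that belong to $G_Y$ separate $x$ from $y$ in $G_Y$. So they contain a bond $F'$ of $G_Y$ which separates $x$ from $y$.

Suppose that $F'\ne F$. Since $F$ is minimal, there is a path from $x$ to $y$ in $G_X$ that avoids $F'$. This path has to meet the Jordan curve dual to $F'$, and that curve meets $G_Y$ only in the edges of $F'$. So some new edge lies in a face of $G_Y$ visited by the curve. This face is bordered by an edge of $F'$, and the claim gives \eqref{eq:Zhits}.

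Suppose that $F'=F$. Take $z\in X\setminus Y$, and a path of length at most $\ka$ in $G_X$ from an endpoint of an edge $e\in F$ to $z$. If the path has no new edge, then $z$ is close to $e$. Otherwise we apply the claim to the first new edge of the path, and again find a site of $X\setminus Y$ close to $e$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:thin}}\label{sec:induction}

We use induction on $T$. For $T=0$ there is nothing to prove. Let $T\ge1$, and assume that the proposition holds for $T-1$ and all $\ga$ and $q$. By a slicing of a cluster $K$ we mean a slicing of $G(K)$.

\medskip\noindent
\textbf{Step 1: linear slicings.} Fix $\ga,q>0$. Let $M(b)$ be the expected number of clusters of $\om_t$ that have a linear $T$-slicing with at least $b$ slices. We will show that, for $n$ large and all integers $b\ge n^{\ga/2}$,
\begin{equation}\label{eq:rec}
M(4b)\le n^{-\ga/4}M(b)+n^{-q-1}.
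\end{equation}
We have $M(b)\le|U|\le25n^2$. Iterating \eqref{eq:rec} a number of times which depends only on $\ga$ and $q$ therefore gives $M(\lceil n^\ga\rceil)\le n^{-q}$. This is the proposition for linear slicings.

Apply Lemma \ref{lem:cheap} with the parameters $T$, $\ga/(20T)$ and $q+4$. It gives integers $k,\ka$ and an event $\mathcal G$ with $\prob(\mathcal G^c)\le n^{-q-4}$. Put
\[
s=8kT,\qquad m=\big\lceil n^{\ga/(20Ts)}\big\rceil,\qquad r=m+\ka+3 .
\]
Call a configuration \emph{good} if none of its clusters has a $(T-1)$-slicing with at least $m$ slices. By the induction hypothesis, the probability that $\om_t$ is not good tends to $0$ faster than any power of $n$.

Let $X\subset U$ with $1\le|X|\le s$. We let $\mathcal A_X$ be the set of configurations which satisfy at least one of the following conditions:
\begin{itemize}
\item the configuration is not good;
\item it has touching clusters $K_1,K_2$, each with a linear $T$-slicing with at least $b$ slices, such that $X$ is admissible for at least a quarter of the pairs $(x,y)\in K_1\times K_2$.
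\end{itemize}
In a good configuration, a given pair $K_1,K_2$ serves for at most $4Cm^{2Ts}$ sets $X$, by Lemma \ref{lem:recover}. There are at most $(25n^2)^s$ sets $X$ in total. With Lemma \ref{lem:touch}\,(i) we get, for $n$ large,
\begin{equation}\label{eq:upper}
\sum_X\prob(\om_t\in\mathcal A_X)\le Cn^{\ga/10}M(b)+n^{-q-2}.
\end{equation}

Now suppose that $\mathcal G$ occurs. Let $K$ be a cluster of $\om_t$ that has a linear $T$-slicing $f$ with at least $4b$ slices. We claim that there are at least $cb$ distinct sets $X\subset K$, with $1\le|X|\le s$, such that
\begin{equation}\label{eq:claim}
u_t(X)\le\frac{\ga}{20}\log n\qquad\text{and}\qquad\om_t\setminus X\in\mathcal A_X .
\end{equation}

By merging slices and by (S2), we may assume that the labels are $0,\dots,4b-1$ and that the nonempty cuts $F_i$ are bonds. Choose $x_0,y_0\in K$ with $f(x_0)\le1$ and $f(y_0)\ge4b-2$. Let $i$ be an integer in $[3b/2,5b/2]$. Both sides of $F_i$ have more than $\ka$ vertices, so Lemma \ref{lem:cheap} provides sets $X_e$ and $D_e$ for $e\in F_i$. The labels in these sets lie in $[i-\ka,i+\ka+1]$. A path in $K$ from $x_0$ to $y_0$ uses some edge $e\in F_i$. Since $x_0\notin D_e$, the path meets $X_e$.

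Let $X$ be a minimal subset of $\bigcup_{e\in F_i}X_e$ that separates $x_0$ from $y_0$ in $K$. Then $1\le|X|\le s$, and the first condition in \eqref{eq:claim} holds. Let $K_1$ and $K_2$ be the clusters of $x_0$ and $y_0$ in $\xi=\om_t\setminus X$. By minimality, every site of $X$ is a contact site of $K_1$ and $K_2$. By (S1), both clusters have a linear $T$-slicing with at least $b$ slices. In the notation of Section \ref{sec:recover} we have $K_X=K$. So $X$ is admissible for every pair $(x,y)\in K_1\times K_2$ with $f(x)\le i<f(y)$.

If $\xi$ is not good, then \eqref{eq:claim} holds. Suppose that $\xi$ is good. Then
\begin{equation}\label{eq:overlap}
K\cap\{f\le i-r\}\subset K_1\qquad\text{and}\qquad K\cap\{f\ge i+r\}\subset K_2 .
\end{equation}
Indeed, suppose that a component $K'\neq K_1$ of $K\setminus X$ contains a site with label at most $i-r$. Both $K'$ and $K_1$ are adjacent to $X$. So $G(K')$ and $G(K_1)$ both have an edge in each of the cuts $i-r,\dots,i-\ka-1$. By (S1), $K'$ then has a $(T-1)$-slicing with at least $m$ slices, which is impossible. The second inclusion is proved in the same way.

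Call $i$ \emph{balanced} if
\[
|K\cap\{f\le i+r\}|\le2\,|K\cap\{f\le i-r\}|\quad\text{and}\quad|K\cap\{f\ge i-r\}|\le2\,|K\cap\{f\ge i+r\}| .
\]
All four cardinalities lie between $1$ and $|U|$. So, in each residue class modulo $2r$, each of the two inequalities fails for at most $\log_2|U|$ values of $i$. Since $r\log n=o(b)$, at least $b/2$ values of $i$ are balanced.

If $i$ is balanced and $\xi$ is good, then by \eqref{eq:overlap} at least half of $K_1$ lies in $\{f\le i\}$ and at least half of $K_2$ lies in $\{f>i\}$. Hence \eqref{eq:claim} holds for every balanced $i$. A given set $X$ arises from at most $2\ka+2$ values of $i$. This proves the claim.

Different clusters $K$ give different sets $X$. So the claim and Lemma \ref{lem:erase} yield
\[
M(4b)\le|U|\,\prob(\mathcal G^c)+\frac{n^{\ga/10}}{cb}\sum_X\prob(\om_t\in\mathcal A_X).
\]
Together with \eqref{eq:upper} and $b\ge n^{\ga/2}$, this gives \eqref{eq:rec}.

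\medskip\noindent
\textbf{Step 2: general slicings.} We reduce this case to Step 1 by cutting the cluster once. Apply Lemma \ref{lem:cheap} with the parameters $2T$, $1$ and $q+1$, which gives new values of $k$ and $\ka$. Suppose that its conclusion holds, and that a cluster $K$ of $\om_t$ has a $T$-slicing $f$ with $b\ge n^\ga$ slices.

Lift $f$ to an integer-valued function along a spanning tree of $G(K)$. The lift takes at least $b$ consecutive values. So, after a cyclic shift of the labels, there is a path $P$ in $G(K)$ from a vertex $x$ with label $0$ to a vertex $y$ with label $b-1$, which uses no edge of cut $b-1$. Regard the labels as the integers $0,\dots,b-1$, and let $A_i$ and $F_i$ be as in (S2). Let $I$ be the set of integers in $[b/4,3b/4]$. For $i\in I$, the bond $F_i$ is contained in the union of cuts $i$ and $b-1$. Each of its sides contains at least $b/4-1$ vertices of $P$.

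Let $E_0$ be the set of edges of cut $b-1$ that belong to $F_i$ for some $i\in I$. Define
\[
f'(z)=|\{i\in I:z\notin A_i\}| .
\]
An edge outside $E_0$ belongs to at most one $F_i$ with $i\in I$. So $f'$ changes by at most $1$ along such edges, and at most $T$ of them join any two consecutive values of $f'$. Along $P$, the function $f'$ takes all values from $0$ to $|I|$.

Put $X=\bigcup_{e\in E_0}X_e$. Then $|X|\le8kT$ and $u_t(X)\le T\log n$. The set $K\setminus X$ has at most $4|X|+1$ components. Those which contain an endpoint of an edge of $E_0$ have at most $\ka$ sites. Hence there is a component $K'$ such that $G(K')$ has no edge in $E_0$ and $f'$ takes at least $cb$ values on $\overline{K'}$. This $K'$ is a cluster of $\om_t\setminus X$ that has a linear $T$-slicing with at least $n^{\ga/2}$ slices.

Sum over $X$ and use Lemma \ref{lem:erase}. The probability in the proposition is then at most
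\[
n^{-q-1}+Cn^{16kT+2T}\,\prob\big(\text{some cluster of $\om_t$ has a linear $T$-slicing with at least $n^{\ga/2}$ slices}\big).
\]
By Step 1, the last probability tends to $0$ faster than any power of $n$. This completes the induction. \qed

\subsection{Scars are barriers}\label{sec:barrier}

It suffices to prove Theorems \ref{thm:rate} and \ref{thm:var} for $\al\in(0,1)$. From now on we fix such an $\al$, and put
\[
\ep=n^{-\al},\qquad T=\lceil42/\al\rceil,\qquad\ga=\frac{\al}{4T^2}.
\]
Call a configuration \emph{regular} if none of its clusters has a $T$-slicing with at least $n^\ga$ slices. We need regularity at the times of the fires, and not only at fixed times.

\begin{lemma}\label{lem:alltimes}
For $n$ large and $t\ge(\log n)^2$, with probability at least $1-n^{-4}$ the configuration $\om_\tau$ is regular for all $\tau\in[t,t+1]$.
\end{lemma}

\begin{proof}
A fire removes whole clusters, so regularity can only be lost at a birth in $U$. Hence the probability of failure is at most
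\[
\prob(\om_t\text{ is not regular})+\int_t^{t+1}\sum_{z\in U}\prob(\om_\tau\cup\{z\}\text{ is not regular})\,d\tau .
\]
The cluster of $z$ in $\om_\tau\cup\{z\}$ consists of $z$ and at most four clusters of $\om_\tau$. So if $\om_\tau\cup\{z\}$ is not regular, then by (S1) some cluster of $\om_\tau$ has a $T$-slicing with at least $(n^\ga-3)/4$ slices. Now apply Proposition \ref{prop:thin} with $\ga/2$ and $q=7$.
\end{proof}

Let $\sigma$ be a random set which contains each site independently, with probability at most $\ep$. In the applications, $\sigma$ is the set of sites with a birth within time $\ep$ after a fire. An edge is called \emph{weak} if it has an endpoint in $\sigma$.

\begin{lemma}\label{lem:barrier}
Let $K$ be a cluster of a fixed regular configuration. For $n$ large, each of the following events has probability at most $Cn^{-\al/2}$:
\begin{enumerate}[(i)]
\item the weak edges separate two given vertices of $G(K)$;
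\item two given distinct faces of $G(K)$ are joined by a dual path which crosses only weak edges.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) there is a bond of weak edges that separates the two vertices. In case (ii) there is a simple dual path of weak edges between the two faces. By Lemma \ref{lem:sun}, the number of candidates with at most $T$ edges is at most $Cn^{2\ga T^2}=Cn^{\al/2}$. Each of them consists of weak edges with probability at most $2\ep$. These candidates therefore contribute at most $Cn^{-\al/2}$.

A candidate with more than $T$ edges contains a simple dual path with exactly $T$ edges. The graph $G(K)$ has at most $Cn^2$ faces, so by Lemma \ref{lem:sun} there are at most $Cn^{4+\al/2}$ such paths. Among any $T$ lattice edges, at least $T/7$ are pairwise vertex-disjoint. So all edges of a given path are weak with probability at most $(2\ep)^{T/7}\le Cn^{-6}$. The longer candidates therefore contribute at most $Cn^{\al/2-2}$.
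\end{proof}

\subsection{Completion of the proofs}\label{sec:completion}

For bounded $n$, Theorems \ref{thm:rate} and \ref{thm:var} hold by taking $C$ large. So we assume that $n$ is large, and in particular that the bound in Lemma \ref{lem:barrier} is at most $1/2$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Take $U=\La_n$. Divide $\partial\La_n$ into at most $C/\delta$ disjoint arcs of diameter less than $\delta n$. A branched fire burns a cluster that meets three of these arcs. It is therefore enough to fix three arcs, and to count the fires that burn a cluster meeting all three. We call these fires \emph{relevant}.

Any two connected subgraphs of $\La_n$ that meet all three arcs have a vertex in common. Indeed, suppose they are disjoint, and choose one site of each subgraph in each arc. Four of these six sites belong alternately to the two subgraphs as we go around $\partial\La_n$. The two paths that join them have to cross.

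Let $\tau$ be the time of the $j$-th relevant fire after time $t$, and let $K$ be a cluster which is burnt by this fire and contains sites $x_1,x_2,x_3$ in the three arcs. Let $\sigma$ be the set of sites with a birth during $(\tau,\tau+\ep]$. It is independent of the process up to the stopping time $\tau$. All of $\overline K$ is vacant at time $\tau$, so a fire during $(\tau,\tau+\ep]$ can meet $\overline K$ only in $\sigma$. If there is a relevant fire in this interval, then every connected subgraph of $G(K)$ that contains $x_1,x_2,x_3$ has a weak edge. So the weak edges separate $x_1$ from $x_2$ or from $x_3$. If $\om_{\tau-}$ is regular, then by Lemma \ref{lem:barrier}\,(i) this has conditional probability at most $2Cn^{-\al/2}$, which is at most $1/2$ for $n$ large.

At most $1+1/\ep$ of the relevant fires during $[t,t+1]$ are followed by a period of length $\ep$ without relevant fires. Hence the expected number of relevant fires during $[t,t+1]$ that start from a regular configuration is at most $2(1+n^{\al})$.

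Finally, the total number of fires that meet $\La_n$ during $[t,t+1]$ is at most $|\La_n|$ plus the number of births in $\La_n$ during this interval. Its second moment is at most $Cn^4$. By Lemma \ref{lem:alltimes} and the Cauchy--Schwarz inequality, the expected number of these fires that start from a configuration which is not regular is at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We now consider the stationary process, so the condition $t\ge(\log n)^2$ can be removed by a shift of time. Let $V_t$ be the fraction of vacant sites in $\La_n$ at time $t$. Then $\E[V_t]=v$ and
\begin{equation}\label{eq:incr}
\E|V_t-V_0|\le2s_n .
\end{equation}

\noindent
\emph{Proof of \eqref{eq:var1}.} Call a time interval \emph{quiet} if no tree in $\La_n$ burns during it. Let $p$ be the probability that $[0,\ep/4]$ is quiet. We first bound $p$ from above.

Given $\om_0$, the number of initially vacant sites of $\La_n$ with a birth during $[0,\ep/4]$ is binomial. If $V_0\ge v/2$, its mean is at least $v\ep|\La_n|/16$. By Chebyshev's inequality, it is then at least $v\ep|\La_n|/32$, except with probability $C/(v\ep n^2)$. If the interval is also quiet, this gives $V_0-V_{\ep/4}\ge v\ep/32$. Since $\prob(V_0<v/2)\le2s_n/v$, we obtain from \eqref{eq:incr} and Markov's inequality that
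\begin{equation}\label{eq:quiet}
p\le\frac{C}{v\ep}\big(s_n+n^{-2}\big).
\end{equation}

Next we bound $p$ from below. Take $U=\La_{2n}\setminus\La_n$. Except with probability $C\zeta n^2+n^{-4}$, there is no strike in $\La_{2n}$ during $[0,1]$ and the configuration is regular throughout $[0,1]$. We work on this event. Suppose that $\om_0\cap U$ contains a circuit around $\La_n$. Choose one by a fixed rule, and let $\tau$ be the first time at which it burns. A fire that starts outside $\La_{2n}$ cannot reach $\La_n$ before time $\tau$. So if $\tau>\ep/4$, then $[0,\ep/4]$ is quiet.

If $\tau\le\ep/4$, let $K$ be the cluster of $\om_{\tau-}$ that contains the circuit, and let $\sigma$ be the set of sites with a birth during $(\tau,\tau+\ep]$. The face of $G(K)$ that contains $\La_n$ differs from the unbounded face. Suppose that $[\ep/2,3\ep/4]$ is not quiet. Then a fire in this interval runs from outside $\La_{2n}$ to $\La_n$. It meets every cycle of $G(K)$ that separates the two faces, and it does so in a site of $\sigma$. So each such cycle has a weak edge. By planar duality, the event in Lemma \ref{lem:barrier}\,(ii) occurs for these two faces. Given the process up to time $\tau$, with $\om_{\tau-}$ regular, that event has probability at most $1/2$.

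By stationarity, we conclude that
\[
h_n\le2p+\tfrac12h_n+C\zeta n^2+n^{-4}.
\]
Together with \eqref{eq:quiet}, this proves \eqref{eq:var1}.

\medskip\noindent
\emph{Proof of \eqref{eq:var2}.} Let $\lambda=Cn^\al$ be the bound in Theorem \ref{thm:rate}, and put $\theta=\rho_n/(2\lambda)$. If $\theta<1/n$, then \eqref{eq:var2} holds. So assume that $\theta\ge1/n$.

Call a fire \emph{large} if it contains at least $\theta|\La_n|$ sites of $\La_n$. The branched fires that are not large contribute at most $\theta\lambda=\rho_n/2$ to $\rho_n$. During the interval $[0,\theta/8]$, let $W|\La_n|$ be the number of trees in $\La_n$ that are burnt by large fires, and let $B|\La_n|$ be the number of births in $\La_n$. Then
\[
\E[W]\ge\theta\rho_n/16\qquad\text{and}\qquad W-B\le V_{\theta/8}-V_0\le1 .
\]
Moreover, $W$ is either $0$ or at least $\theta$. So on the event $\{B\le\theta/2\}$ we have $W\le2|V_{\theta/8}-V_0|$. The variable $B|\La_n|$ is Poisson with mean $\theta|\La_n|/8\ge n/2$. Using \eqref{eq:incr} we get
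\[
\frac{\rho_n^2}{32\lambda}\le\E[W]\le4s_n+\E\big[(1+B)\mathbf 1_{\{B>\theta/2\}}\big]\le4s_n+Ce^{-cn},
\]
which implies \eqref{eq:var2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The quantities $v$, $h_n$ and $s_n$ depend on finitely many sites. So we can pass to the limit in \eqref{eq:var1}, with $n$ fixed. This shows that, under $\mu$,
\[
v\,h_n\le C(\al)\,n^\al\big(s_n+n^{-2}\big)\qquad\text{for all $n\geq1$ and }\al>0 .
\]
The measure $\mu$ is translation invariant and is not the fully occupied state, so $v>0$. Hence $h_n\ge n^{-o(1)}$ implies $s_n\ge n^{-o(1)}$. On the other hand, the covariance bound in the theorem would give $s_n^2\le C'n^{-(a\wedge1)}$, by summing over all pairs of sites in $\La_n$.
\end{proof}

\noindent
\textbf{Remark.} The dynamics enter the proof of Proposition \ref{prop:thin} only through Lemmas \ref{lem:erase} and \ref{lem:cheap}. For independent site percolation with arbitrary site-dependent parameters bounded away from $1$, making a bounded number of sites vacant costs only a bounded factor. So the proposition, and with it the barrier estimate of Lemma \ref{lem:barrier}, holds uniformly over all such models.

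\end{document}
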